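\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\e}{\varepsilon}

\title{Recognizing convexity of a set from its marginals:\\ the sharp Lipschitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a set of finite measure is convex if the interior Lipschitz constants of its marginals onto hyperplanes belong, as functions of the direction, to the Lorentz space $L^{1,2}$. We also show that this space is optimal. In particular, a theorem of Figalli and Jerison holds without the assumption of finite perimeter.
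\end{abstract}

\section{Introduction}

Throughout the paper $n\geq2$, and $E\subset\R^n$ is a Borel set with $0<|E|<\infty$. For $\ee=(e_1,\dots,e_n)\in\Sph$, let $\pi_\ee$ be the orthogonal projection onto $\ee^\perp$. The marginal of $E$ onto this hyperplane is
$$
w_\ee(y):=\int_\R\one_E(y+t\ee)\,dt,\qquad y\in\ee^\perp .
$$
The marginals of a convex set are concave on their supports. Hence they are log-concave, and locally Lipschitz inside their supports. We ask how much of this regularity is needed to get convexity back.

Falconer \cite{F} showed that a compact set of positive measure is convex if all its Steiner symmetrals are. Figalli and Jerison \cite{FJ} found that concavity of the marginals can be replaced by a Lipschitz bound. They proved that a bounded set of finite perimeter is convex if, for a.e.\ $\ee$, the set $\{w_\ee>0\}$ is convex and $w_\ee$ is locally Lipschitz inside it, uniformly in $\ee$. They expected the assumption of finite perimeter to be unnecessary, and the question is recorded again in the survey \cite{Ku}. Here we remove this assumption, together with boundedness, and we determine how fast the Lipschitz constants may blow up as the direction varies.

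We need some notation. Let $A_\ee\subset\ee^\perp$ be the interior of the convex hull of the (essential) support of $w_\ee$. If $\{w_\ee>0\}$ is convex, then $A_\ee$ is just its interior. For $\delta>0$ set
$$
A_\ee^\delta:=\{y\in A_\ee:\ {\rm dist}(y,\ee^\perp\setminus A_\ee)>\delta,\ |y|<1/\delta\},\qquad
L_\delta(\ee):=\|\nabla w_\ee\|_{L^\infty(A_\ee^\delta)}.
$$
Derivatives are distributional, and a norm is $+\infty$ if the distribution is not in the corresponding space. Let $\sigma$ be the uniform probability measure on $\Sph$, regarded as an outer measure. The decreasing rearrangement of $L:\Sph\to[0,\infty]$ is $L^*(s):=\inf\{\lambda\geq0:\sigma(\{L>\lambda\})\leq s\}$, and $L$ belongs to the \textit{Lorentz space} $L^{1,2}$ if
$$
\int_0^1 s\,L^*(s)^2\,ds<\infty .
$$
This space lies strictly between $L^1$ and weak $L^1$. The assumptions of \cite{FJ} imply $L_\delta\in L^\infty$. Our main result is the following.

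\begin{theorem}\label{thm:main}
If $L_\delta\in L^{1,2}(\Sph)$ for every $\delta>0$, then $E$ is convex (up to a null set).
\end{theorem}

\begin{corollary}\label{cor}
If $w_\ee$ is log-concave for a.e.\ $\ee\in\Sph$, then $E$ is convex (up to a null set).
\end{corollary}

The condition in Theorem \ref{thm:main} is sharp in every dimension.

\begin{theorem}\label{thm:sharp}
Let $g:(0,1]\to(0,\infty)$ be nonincreasing, with $g(s/4)\leq Mg(s)$ for some constant $M$, and suppose that $\int_0^1 s\,g(s)^2\,ds=\infty$. Then there is a Borel set $E\subset B_1$, not equal a.e.\ to a convex set, such that every set $\{w_\ee>0\}$ is a ball and
$$
L_\delta(\ee)\leq C_\delta+g(|e_n|)\qquad\text{whenever $\delta>0$ and $e_n\neq0$.}
$$
\end{theorem}

For example, a bound $L_\delta(\ee)\leq C_\delta|e_n|^{-1}\log^{-\beta}(2/|e_n|)$ forces convexity if and only if $\beta>1/2$. More generally, $L^{1,2}$ is the largest rearrangement invariant quasi-Banach function space for which Theorem \ref{thm:main} holds. Indeed, dilations are bounded on any such space $X$. So, given $h\in X\setminus L^{1,2}$, we can apply Theorem \ref{thm:sharp} to $g(s)=1+\sum_{j\geq0}M^{-j}h^*(4^{-j}s)$, with $M$ so large that $g(|e_n|)\in X$.

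Although finite perimeter is not needed, it does change the threshold.

\begin{theorem}\label{thm:per}
There is a dimensional constant $c_*>0$ with the following property. If $E$ has finite perimeter and $\limsup_{s\to0}sL_\delta^*(s)<c_*$ for every $\delta>0$, then $E$ is convex (up to a null set). The statement is false for large $c_*$.
\end{theorem}

The same tools give the whole range of Sobolev conditions that can replace the Lipschitz one. They also show that in Corollary \ref{cor} a one-parameter family of directions is enough.

\begin{theorem}\label{thm:pq}
Let $1\leq p,q\leq\infty$. Consider the condition that, for every $\delta>0$, the function $\ee\mapsto\|\nabla w_\ee\|_{L^p(A_\ee^\delta)}$ has a majorant in $L^q(\Sph)$. This condition forces $E$ to be convex (up to a null set) if and only if $p\geq2$ and $\frac1p+\frac1q\leq1$.
\end{theorem}

\begin{theorem}\label{thm:curve}
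Let $\gamma\subset\Sph$ be a Lipschitz image of a compact interval. Log-concavity of $w_\ee$ for all $\ee\in\gamma$ forces $E$ to be convex (up to a null set) if and only if $\gamma$ is not contained in an open hemisphere.
\end{theorem}

The condition on $\gamma$ says that it meets every hyperplane through the origin, which is Orlov's completeness condition from tomography \cite{O}. We do not know whether this suffices for arbitrary closed sets of directions.

The proof in \cite{FJ} measures the perimeter by the $H^{1/2}$ norm of a mollification of $\one_E$. This quantity was studied further by Hern\'andez \cite{H} and Poliakovsky \cite{Po}. In particular, Hern\'andez showed that the lower bound used in \cite{FJ} can fail for sets of infinite perimeter. Closer to our results is a theorem of Azzam, Hickman and Li \cite{AHL}. Under a mild size condition on $E\subset\R^2$, they proved that the Lipschitz constant of $w_\ee$ on the whole line is not an $L^2$ function of $\ee$. The case $p=q=2$ of Theorem \ref{thm:pq} is a local counterpart of their result. Proposition \ref{prop} below replaces their $L^2$ by $L^{1,2}$, in all dimensions and for all sets of finite positive measure. The set $Y$ of Section \ref{sect:sharp} shows that this too is optimal.\\

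The proof of Theorem \ref{thm:main} goes as follows. Integrating $\nabla w_\ee$ along a curve of directions from $v$ to $-v$ gives the Hilbert transform of $\one_E$ in the direction $v$. This formula goes back to Gelfand and Graev \cite{GG}, and is known in tomography as differentiated backprojection \cite{NCP}. So, if $L_\delta\in L^1$, this Hilbert transform is locally bounded inside the convex hull of $E$. On the other hand, by a theorem of Stein and Weiss \cite{SW}, the Hilbert transform of a nontrivial characteristic function has an exact exponential tail, and hence is unbounded. We prove a local version of this fact, which settles the case $L_\delta\in L^1$.

To reach $L^{1,2}$, we bound how much the $L^2$ modulus of continuity of $\one_E$ can drop between two scales. The Hilbert transform gives a bound in terms of the integral of $L_\delta^*$. Over ranges of scales where $L_\delta^*$ is small, a Littlewood--Paley argument gives a better, quadratic, bound. Together they show that the modulus of continuity can tend to zero only if $\one_E$ is locally constant inside the convex hull. The square Dini condition is analogous to the one for Kahane's smooth sets \cite{K} (see also \cite{NS}), which inspired our counterexample.

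Section \ref{sect:hilbert} contains the inequality for the Hilbert transform, and Section \ref{sect:marginals} relates it to the marginals. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}, Theorem \ref{thm:sharp} in Section \ref{sect:sharp}, and the remaining statements in Section \ref{sect:other}.

\section{A Hilbert transform inequality for characteristic functions}
\label{sect:hilbert}

From now on $f:=\one_E$, and $B$ is a fixed open ball. A \textit{cut-off} is a function $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$, and we set $\kappa:=1+\|\chi\|_{C^{n+2}}$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$, $E$ and $B$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless we say otherwise, constants do not depend on $\chi$.

Let $D_zu:=u(\cdot+z)-u$. We shall often use that
\begin{equation}\label{eq:leibniz}
\|D_z(\chi u)-\chi D_zu\|_2\lesssim\kappa|z|\,\|u\|_2 .
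\end{equation}
For $v\in\Sph$, let $H_v$ be the Hilbert transform in the direction $v$, with Fourier multiplier $-i\,{\rm sgn}(\xi\cdot v)$.

\begin{lemma}\label{lem:key}
For every cut-off $\chi$, and all $v\in\Sph$, $s>0$, $a\geq0$,
$$
\|\chi D_{sv}f\|_2^2\lesssim e^{2\pi a}\Bigl(\bigl\|\chi\,(|H_vD_{sv}f|-a)_+\bigr\|_2^2+\kappa^2s^2\Bigr).
$$
\end{lemma}

\begin{proof}
We use the classical method of subharmonic functions, as in \cite{Pi}. Take a smooth $\zeta:\R\to[0,1]$, equal to $1$ on $[-a,a]$ and to $0$ outside $[-a-1,a+1]$, whose $C^2$ norm is bounded by an absolute constant. Set $\beta(y):=1+\zeta(y)(\cosh 2\pi y-1)$ and
$$
\Psi(x+iy):=\beta(y)\sin^2\pi x-x^2+K(|y|-a)_+^2,\qquad K:=C_0e^{2\pi a}.
$$
Then $\Psi\in C^{1,1}$, and
$$
\Delta\Psi=2\pi^2\beta-2+(\beta''-4\pi^2\beta)\sin^2\pi x+2K\one_{\{|y|>a\}}.
$$
We have $\beta\geq1$. Moreover $\beta''-4\pi^2\beta$ vanishes on $[-a,a]$ and is $O(e^{2\pi a})$ elsewhere. Hence $\Psi$ is subharmonic if the absolute constant $C_0$ is large. Note also that $\Psi(0)=0$ and $|\nabla\Psi(z)|\leq CK|z|$.

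Restrict $f$ and $\omega:=\chi^2$ to a line parallel to $v$ on which $f$ is square integrable, and identify this line with $\R$. Let $\phi:=f(\cdot+s)-f$, and let $Z_t$ be the Poisson extension of $\phi+iH\phi$ at height $t$. Then $Z_t(x)$ is holomorphic in $x+it$. By Plancherel's theorem,
\begin{equation}\label{eq:poisson}
\int_0^\infty t\,\|Z_t\|_{L^2(\R)}^2\,dt\leq C\int_\R\frac{|\hat\phi(\xi)|^2}{\xi^2}\,d\xi\leq Cs^2\|f\|_{L^2(\R)}^2 .
\end{equation}
The function $I(t):=\int_\R\omega\,\Psi(Z_t)\,dx$ is continuous on $[0,\infty)$ and tends to $0$ at infinity. Since $\Psi(Z_t(x))$ is subharmonic, in the sense of distributions we have
$$
I''(t)\geq-\int_\R\omega''\,\Psi(Z_t)\,dx\geq-q(t),\qquad q(t):=CK\kappa^2\|Z_t\|_{L^2(\R)}^2 .
$$
So $I(t)+\int_t^\infty(u-t)q(u)\,du$ is convex and tends to $0$ at infinity, and therefore it is nonnegative. By \eqref{eq:poisson}, $I(0)\geq-CK\kappa^2s^2\|f\|_{L^2(\R)}^2$. But $\phi$ is integer valued, so
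$$
I(0)=-\int_\R\omega\,\phi^2\,dx+K\int_\R\omega\,(|H\phi|-a)_+^2\,dx .
$$
Integrating over all lines parallel to $v$ proves the lemma.
\end{proof}

The next observation is the usual reason why integer valued functions in $H^{1/2}$ are constant; see \cite{B}.

\begin{lemma}\label{lem:const}
If $\|\chi D_{sv}f\|_2^2=o(s)$ as $s\to0$ for every cut-off $\chi$, then $\partial_vf=0$ in $B$.
\end{lemma}

\begin{proof}
Since $|D_{sv}f|^2=|D_{sv}f|$, the quotients $D_{sv}f/s$ tend to $0$ in $L^1_{\rm loc}(B)$.
\end{proof}

\section{The Hilbert transform in terms of the marginals}
\label{sect:marginals}

\subsection{Two global identities}

Set $X_\ee u(x):=\int_\R u(x+t\ee)\,dt$ and $W_\ee:=X_\ee f=w_\ee\circ\pi_\ee$. For a test function $\varphi$, the pairing $\langle W_\ee,\varphi\rangle=\int fX_\ee\varphi$ is continuous in $\ee$. So integrals of $\nabla W_\ee$ with respect to $\ee$ make sense as distributions. For the same reason, $\|\nabla W_\ee\|_{L^p(B)}$ is a lower semicontinuous function of $\ee$ when $1<p\leq\infty$.

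Let $\ee:[0,\ell]\to\Sph$ be a Lipschitz curve. Differentiating
$$
H_\ee\varphi(x)=\frac1{2\pi}\int_\R\frac{\varphi(x-t\ee)-\varphi(x+t\ee)}{t}\,dt
$$
along the curve gives $\frac{d}{d\theta}H_{\ee(\theta)}\varphi=-\frac1\pi\,\ee'(\theta)\cdot X_{\ee(\theta)}\nabla\varphi$. We integrate in $\theta$ and pair with $f$ to get
\begin{equation}\label{eq:curve}
H_{\ee(0)}f-H_{\ee(\ell)}f=\frac1\pi\int_0^\ell\ee'(\theta)\cdot\nabla W_{\ee(\theta)}\,d\theta .
\end{equation}
A \textit{half circle starting at $v$} is a curve $\ee(\theta)=v\cos\theta+v'\sin\theta$, $0\leq\theta\leq\pi$, with $v,v'$ orthonormal. For such a curve, the left hand side of \eqref{eq:curve} is $2H_vf$.

Next, let $R$ be the vector Riesz transform, with multiplier $-i\xi/|\xi|$. By polar coordinates, $\int W_\ee\,d\sigma$ is a multiple of $f*|x|^{1-n}$. Hence, for a dimensional constant $\bar c$,
\begin{equation}\label{eq:riesz}
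Rf=\bar c\int_{\Sph}\nabla W_\ee\,d\sigma(\ee).
\end{equation}

\subsection{Localized estimates}

Given a cut-off $\chi$, we write
$$
F:=\chi f,\qquad\Gamma_\ee:=\chi\nabla W_\ee,\qquad[H_v,\chi]f:=H_vF-\chi H_vf,\qquad[R,\chi]f:=RF-\chi Rf .
$$

\begin{lemma}\label{lem:loc}
{\rm(a)} We have $\|\partial_v[H_v,\chi]f\|_2+\|\nabla[R,\chi]f\|_2\lesssim\kappa$.

{\rm(b)} Let $V_\ee\in L^2(B)$ depend measurably on $\ee$, with $\partial_\ee V_\ee=0$ in $B$. If $G=\int\chi V_\ee\,d\sigma$, then
$$
\int|\xi|\,|\hat G|^2\,d\xi\lesssim\kappa^2\int\|V_\ee\|_{L^2(B)}^2\,d\sigma .
$$
If instead $G=\int_0^\pi\chi V_{\ee(\theta)}\,d\theta$ for a half circle starting at $v$, then
$$
\int|\xi\cdot v|\,|\hat G|^2\,d\xi\lesssim\kappa^2\int_0^\pi\|V_{\ee(\theta)}\|_{L^2(B)}^2\,d\theta .
$$

{\rm(c)} We have $\displaystyle\int_{\Sph}\int_{\R^n}\frac{|\hat\Gamma_\ee(\xi)|^2}{1+|\xi|}\,d\xi\,d\sigma\lesssim\kappa^2$.
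\end{lemma}

\begin{proof}
(a) We have
$$
|\xi\cdot v|\,\bigl|{\rm sgn}(\xi\cdot v)-{\rm sgn}(\xi'\cdot v)\bigr|\leq2|\xi-\xi'|,\qquad
|\xi|\,\Bigl|\frac{\xi}{|\xi|}-\frac{\xi'}{|\xi'|}\Bigr|\leq2|\xi-\xi'| .
$$
So the Fourier transforms of both functions are bounded by a multiple of $(|\xi||\hat\chi|)*|\hat f|$. Since $\int|\xi||\hat\chi|\,d\xi\lesssim\kappa$, Young's inequality applies.

(b) Since $\partial_\ee(\chi V_\ee)=(\partial_\ee\chi)V_\ee$, we have
$$
\int(1+|\xi\cdot\ee|^2)\,|\widehat{\chi V_\ee}(\xi)|^2\,d\xi\lesssim\kappa^2\|V_\ee\|_{L^2(B)}^2 .
$$
Both claims now follow from the Cauchy--Schwarz inequality in $\ee$, because
$$
\int\frac{d\sigma(\ee)}{1+|\xi\cdot\ee|^2}\lesssim\frac1{|\xi|},\qquad
\int_0^\pi\frac{d\theta}{1+|\xi\cdot\ee(\theta)|^2}=\frac{\pi}{\sqrt{1+|\xi\cdot v|^2+|\xi\cdot v'|^2}}.
$$

(c) The map $w\mapsto\chi\nabla(w\circ\pi_\ee)$ has norm $\lesssim\kappa$ from $H^1(\ee^\perp)$ to $L^2(\R^n)$, and from $L^2(\ee^\perp)$ to $H^{-1}(\R^n)$. By interpolation, $\|\Gamma_\ee\|_{H^{-1/2}}\lesssim\kappa\|w_\ee\|_{H^{1/2}}$. Since $\hat w_\ee$ is the restriction of $\hat f$ to $\ee^\perp$,
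$$
\int\|w_\ee\|_{H^{1/2}}^2\,d\sigma\simeq\int\frac{1+|\xi|}{|\xi|}\,|\hat f|^2\,d\xi .
$$
This is finite because $\hat f\in L^2\cap L^\infty$ and $n\geq2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sect:proof}

Set $L(\ee):=\|\nabla W_\ee\|_{L^\infty(B)}$. We prove the following local statement.

\begin{proposition}\label{prop}
If $L\in L^{1,2}(\Sph)$, then $f$ is a.e.\ constant in $B$.
\end{proposition}

To see that this implies the theorem, let $U$ be the interior of the convex hull of the support of $f$. Then $|E\setminus U|=0$, and $\pi_\ee(U)\subset A_\ee$ for every $\ee$. If $\overline B\subset U$, there is $\delta>0$ with $\pi_\ee(B)\subset A_\ee^\delta$ for all $\ee$, so that $L\leq L_\delta$. Hence $f$ is locally constant in the connected set $U$. As $|E|>0$, it follows that $E=U$ up to a null set.

\subsection{Comparison of two scales}

In this section $g:=L^*$, which vanishes on $[1,\infty)$. As $g$ is nonincreasing, $L\in L^{1,2}$ implies
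\begin{equation}\label{eq:weak}
g(u)\lesssim1/u .
\end{equation}
In particular $L$ is finite a.e. By Ryff's theorem \cite[Chapter 2, Theorem 7.5]{BS}, there is a measure preserving map $\tau:\Sph\to(0,1)$ with $L=g\circ\tau$ a.e.

We measure the oscillation of $F=\chi f$ at scale $s$ by
\begin{equation}\label{eq:T}
T_\chi(s):=\int_{\Sph}\|D_{sv}F\|_2^2\,d\sigma(v)\simeq\int\min\{1,s|\xi|\}^2\,|\hat F|^2\,d\xi .
\end{equation}
By Plancherel's theorem, $\|D_{sv}F\|_2^2\lesssim T_\chi(s)$ for every $v$. Here and in \eqref{eq:T} the constants are dimensional. Also, $T_\chi(s)\to0$ as $s\to0$.

Fix a smooth radial function $\Phi:\R^n\to[0,1]$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $S_s$ be the operator with multiplier $\Phi(s\xi)$. Then $\|F-S_sF\|_2^2\lesssim T_\chi(s)$.

\begin{lemma}\label{lem:linear}
Assume only \eqref{eq:weak}. There is a dimensional constant $C_*$ such that, for $0<s'\leq s\leq1$ and $0<\eta\leq1$,
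$$
T_\chi(s)\lesssim\exp\Bigl(C_*\int_{\eta s'}^{s/\eta}g(u)\,du\Bigr)\,\bigl(T_\chi(s')+\kappa^2(\eta+s^2)\bigr).
$$
\end{lemma}

\begin{proof}
Split the sphere into
$$
\Theta_1:=\{\tau>s/\eta\},\qquad\Theta_2:=\{\eta s'<\tau\leq s/\eta\},\qquad\Theta_3:=\{\tau\leq\eta s'\}.
$$
Choose an orthonormal pair $(v,v')$ uniformly at random, and consider the corresponding half circle. Each $\ee(\theta)$ has law $\sigma$. By \eqref{eq:curve},
$$
\chi H_vf=G_1+G_2+G_3,\qquad G_j:=\frac1{2\pi}\int_0^\pi\one_{\Theta_j}(\ee(\theta))\,\ee'(\theta)\cdot\Gamma_{\ee(\theta)}\,d\theta .
$$
Write $D:=D_{sv}$ and $S:=S_{s'}$. Since $\|DG_1\|_2^2\lesssim s\int|\xi\cdot v||\hat G_1|^2\,d\xi$, Lemma \ref{lem:loc}(b) and \eqref{eq:weak} give
$$
\mathbb E\,\|DG_1\|_2^2\lesssim\kappa^2s\int_{s/\eta}^\infty g^2\lesssim\kappa^2\eta .
$$
Next, $|G_2|\leq b\chi$, where
$$
b:=\frac1{2\pi}\int_0^\pi(\one_{\Theta_2}L)(\ee(\theta))\,d\theta,\qquad\mathbb E\,b=\frac12\int_{\eta s'}^{s/\eta}g .
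$$
Finally, by the Cauchy--Schwarz inequality and Lemma \ref{lem:loc}(c),
$$
\mathbb E\,\|SG_3\|_2\leq\int_{\Theta_3}\|S\Gamma_\ee\|_2\,d\sigma\lesssim(\eta s')^{1/2}(\kappa^2/s')^{1/2}=\kappa\eta^{1/2}.
$$

The variable $\|DF\|_2^2$ has mean $T_\chi(s)$ and is at most a dimensional multiple of it. So the event $\|DF\|_2^2\geq T_\chi(s)/2$ has probability bounded below by a dimensional constant. By Markov's inequality, we can fix a pair $(v,v')$ in this event for which $\|DG_1\|_2^2$, $b$ and $\|SG_3\|_2$ are at most dimensional multiples of their means.

Set $\mathcal E:=T_\chi(s')+\kappa^2(\eta+s^2)$. We have
\begin{align*}
\chi H_vDf-DSG_2={}&\bigl(\chi DH_vf-D(\chi H_vf)\bigr)+(1-S)DH_vF\\
&-(1-S)D[H_v,\chi]f+SDG_1+DSG_3 .
\end{align*}
By \eqref{eq:leibniz}, Lemma \ref{lem:loc}(a) and the bounds above, each of the five terms on the right has squared $L^2$ norm $\lesssim\mathcal E$. If $k$ is the kernel of $S_1$, then
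$$
|DSG_2(x)|\leq b\int|k(y)|\bigl(\chi(x+sv-s'y)+\chi(x-s'y)\bigr)\,dy .
$$
With $a:=2\|k\|_1b$, the right hand side differs from $a\chi(x)$ by a function of $L^2$ norm $\lesssim b\kappa s$. Therefore
$$
\bigl\|\chi\,(|H_vDf|-a)_+\bigr\|_2^2\lesssim(1+b^2)\,\mathcal E .
$$
Lemma \ref{lem:key} and \eqref{eq:leibniz} now give $T_\chi(s)\leq2\|DF\|_2^2\lesssim e^{2\pi a}(1+b^2)\,\mathcal E$, which proves the lemma.
\end{proof}

For $0<\eta\leq1/8$ and integers $m\geq1$, define
$$
b_m:=\int_{\eta^{m+2}}^{\eta^{m-2}}g,\qquad\rho:=\kappa^2\eta+|\{0<\chi<1\}|,\qquad t_m:=T_\chi(\eta^m)+\rho .
$$
Lemma \ref{lem:linear} gives
\begin{equation}\label{eq:step}
t_m\lesssim e^{C_*b_m}\,t_{m+1}.
\end{equation}
This loses a constant factor at each step. The next lemma crosses any number of steps at once, as long as the $b_m$ are small in $\ell^2$.

\begin{lemma}\label{lem:quad}
Assume $L\in L^{1,2}$. There is $c_0\in(0,1)$, independent of $\chi$ and $\eta$, such that $t_i\lesssim t_j$ whenever $1\leq i\leq j$ and $\sum_{m=i}^jb_m^2\leq c_0$.
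\end{lemma}

\begin{proof}
Choose $v$ so that $D:=D_{\eta^iv}$ satisfies $\|DF\|_2^2\geq T_\chi(\eta^i)$. Let $P_m:=S_{\eta^m}-S_{\eta^{m-1}}$. The kernels of these operators are bounded in $L^1$. Their multipliers are supported in the annuli $Q_m:=\{\eta^{1-m}\leq|\xi|\leq2\eta^{-m}\}$, which have bounded overlap.

Split the integral in \eqref{eq:riesz} according to whether $\tau>\eta^{m-2}$, $\eta^{m+2}<\tau\leq\eta^{m-2}$, or $\tau\leq\eta^{m+2}$. After multiplying by $\chi$, this gives $\chi Rf=G_m'+G_m+G_m''$, with $|G_m|\lesssim b_m$. By Lemma \ref{lem:loc}(b),
$$
\sum_m\|P_mG_m'\|_2^2\lesssim\kappa^2\sum_m\eta^{m-1}\int_{\eta^{m-2}}^\infty g^2\leq2\kappa^2\eta\int_0^1u\,g(u)^2\,du\lesssim\rho .
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:loc}(c),
$$
\sum_m\|P_mG_m''\|_2^2\lesssim\sum_m\eta^{m+2}\int_{\Sph}\int_{Q_m}|\hat\Gamma_\ee|^2\,d\xi\,d\sigma\lesssim\kappa^2\eta^2\leq\rho .
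$$
Also $\|D[R,\chi]f\|_2^2\lesssim\kappa^2\eta^{2i}\leq\rho$, by Lemma \ref{lem:loc}(a). So, with $h_m:=DP_mG_m$, we can write
$$
DP_mRF=h_m+r_m,\qquad\|h_m\|_\infty\lesssim b_m,\qquad\sum_m\|r_m\|_2^2\lesssim\rho ,
$$
where $\hat h_m$ and $\hat r_m$ are supported in $Q_m$. In particular $\sum_m\|h_m\|_2^2\lesssim\|DF\|_2^2+\rho\lesssim t_i$.

Summing over $m$, we get $DRF=h+r$, where
$$
h:=\sum_{m=i}^jh_m,\qquad r:=\sum_{m=i}^jr_m+S_{\eta^{i-1}}DRF+(1-S_{\eta^j})DRF .
$$
Thus $\|r\|_2^2\lesssim\rho+\eta^2+T_\chi(\eta^j)\lesssim t_j$. For $h$ we use the Littlewood--Paley inequality,\footnote{Its constant does not depend on $\eta$. Indeed, the multiplier of $\tilde P_m:=S_{\eta^m/2}-S_{2\eta^{m-1}}$ equals $1$ on $Q_m$, and the sums $\sum\pm\tilde P_m$ satisfy Mikhlin's condition uniformly. By Khinchin's inequality, $\|(\sum|\tilde P_m\psi|^2)^{1/2}\|_{4/3}\lesssim\|\psi\|_{4/3}$, and one concludes by duality. See \cite[Chapter IV]{S}.} which gives
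$$
\|h\|_4^4\lesssim\int\Bigl(\sum_{m=i}^j|h_m|^2\Bigr)^2dx\lesssim\Bigl(\sum_{m=i}^jb_m^2\Bigr)\sum_m\|h_m\|_2^2\lesssim c_0t_i .
$$

Now $DF=-R\cdot h-R\cdot r$, and $R$ is bounded on $L^2$ and on $L^4$. Moreover $|DF|\leq1$, and $|DF|\in\{0,1\}$ outside a set of measure at most $2\rho$. By Chebyshev's inequality,
$$
\|DF\|_2^2\leq2\rho+|\{|DF|=1\}|\leq2\rho+16\|R\cdot h\|_4^4+4\|R\cdot r\|_2^2 .
$$
Hence $t_i\lesssim c_0t_i+t_j$, and the first term is absorbed if $c_0$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We first check that $\sum_mb_m^2$ is finite, and that
\begin{equation}\label{eq:small}
\sum_{m\geq1}b_m^2=o(|\log\eta|)\qquad\text{as }\eta\to0 .
\end{equation}
Fix $u_0\in(0,1)$ and let $\eta<u_0$. The values of $g$ on $(u_0,1)$ contribute only to $b_1$ and $b_2$. Applying the Cauchy--Schwarz inequality to the rest, we get
$$
\sum_{m\geq1}b_m^2\leq4\Bigl(\int_{u_0}^1g\Bigr)^2+32\,|\log\eta|\int_0^{u_0}u\,g(u)^2\,du .
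$$
As $u_0$ is arbitrary, \eqref{eq:small} follows.

Next, divide the positive integers into consecutive runs. A run starting at $i$ ends at the first $j$ for which $\sum_{m=i}^jb_m^2>c_0$. For such a run $t_i\lesssim t_j$. This is trivial if $j=i$. Otherwise we use Lemma \ref{lem:quad} from $i$ to $j-1$, and then \eqref{eq:step} with $b_{j-1}\leq1$. One more application of \eqref{eq:step} gives
$$
t_i\leq Ce^{C_*b_j}\,t_{j+1}\leq\exp\Bigl(C'\sum_{m=i}^jb_m^2\Bigr)\,t_{j+1},
$$
where we used that the sum exceeds $c_0$. After finitely many runs we reach an index $i$ with $\sum_{m\geq i}b_m^2\leq c_0$. For this index, Lemma \ref{lem:quad} gives $t_i\lesssim\lim_{j\to\infty}t_j=\rho$. Multiplying these inequalities, we obtain
\begin{equation}\label{eq:chain}
T_\chi(\eta)\leq t_1\lesssim\exp\Bigl(C'\sum_{m\geq1}b_m^2\Bigr)\,\rho .
\end{equation}

Let $\alpha:=1/(2n+5)$. We apply \eqref{eq:chain} to a cut-off $\chi_\eta$ that equals $1$ at the points of $B$ at distance at least $\eta^\alpha$ from $\partial B$, and has $\kappa\lesssim\eta^{-\alpha(n+2)}$. Then $\rho\lesssim\eta^\alpha$. By \eqref{eq:small}, $T_{\chi_\eta}(\eta)\leq\eta^{\alpha/2}$ for small $\eta$.

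Now fix any cut-off $\chi$, and let the constants depend on it. For small $\eta$ we have $\chi f=\chi\cdot\chi_\eta f$. So \eqref{eq:leibniz} gives
$$
T_\chi(\eta)\lesssim T_{\chi_\eta}(\eta)+\eta^2\lesssim\eta^{\alpha/2}.
$$
To improve the exponent, we apply Lemma \ref{lem:linear} with $s'=s^{4/\alpha}$ and $\eta=s^2$. By the Cauchy--Schwarz inequality, $\int_u^1g\lesssim|\log u|^{1/2}$. Hence
$$
T_\chi(s)\lesssim\exp\bigl(C|\log s|^{1/2}\bigr)\,s^2=o(s)\qquad\text{as }s\to0 .
$$
By \eqref{eq:leibniz} and Lemma \ref{lem:const}, $\partial_vf=0$ in $B$ for every $v$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:sharp}}
\label{sect:sharp}

Let $g$ be as in the theorem. We construct a Borel set $Y\subset B_{1/2}$ of positive measure such that
\begin{equation}\label{eq:hole}
\|\nabla X_\ee\one_Y\|_{L^\infty(\R^n)}\leq g(|e_n|)\qquad\text{whenever }e_n\neq0 .
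\end{equation}
Then $E:=B_1\setminus Y$ has all the required properties.

As in \cite{H}, the function $\one_Y$ will be a limit of smooth functions that oscillate faster and faster. Our oscillations come from the complex Riesz products of Salem and Zygmund \cite{SZ}.

\begin{lemma}\label{lem:osc}
There are real trigonometric polynomials $u_l$, $l\geq1$, with the following properties. Each $u_l$ has period $2\pi4^{-l}$ and mean zero, $|u_l|\leq1$, and the mean of $u_l^2$ is at least $1/8$. Moreover, for every $\psi\in C_c^\infty(\R^n)$ there is a constant $C_\psi$ such that
$$
\bigl\|\nabla X_\ee\bigl(\psi(x)u_l(x_n)\bigr)\bigr\|_\infty\leq\frac{C_\psi}{l}\,g(|e_n|)\qquad\text{whenever }e_n\neq0 .
$$
\end{lemma}

\begin{proof}
Set $g_k:=g(4^{-k})$, $d_k:=g_k-g_{k-1}\geq0$ and $c_k:=4^{-k}d_k$. Since $\int_0^1s\,g(s)^2\,ds=\infty$, the sequence $4^{-k}g_k$ is not in $\ell^2$. As $4^{-k}g_k=4^{-k}g_0+\sum_{j=1}^k4^{j-k}c_j$, the sequence $c_k$ is not in $\ell^2$ either.

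Given $l$, choose $l'$ so that $\Sigma:=(\sum_{k=l}^{l'}c_k^2)^{1/2}\geq l$, and put $\e_k:=c_k/\Sigma$. Define $\Pi_{l-1}:=1$ and
$$
\Pi_k(t):=\prod_{j=l}^k\bigl(1+i\e_j\cos(4^jt)\bigr)\quad(l\leq k\leq l'),\qquad u_l:=\tfrac12\,{\rm Im}\,\Pi_{l'} .
$$
Since $\sum_{k=l}^{l'}\e_k^2=1$, we have $|\Pi_k|\leq e^{1/2}<2$. Moreover
$$
u_l=\sum_{k=l}^{l'}p_k,\qquad p_k(t):=\tfrac12\,\e_k\cos(4^kt)\,{\rm Re}\,\Pi_{k-1}(t),\qquad|p_k|\leq\e_k .
$$
The frequencies of $p_k$ have modulus in $[\frac234^k,\frac434^k]$, and these intervals are disjoint. So $u_l$ has mean zero, and its coefficient of $\cos(4^kt)$ is $\e_k/2$. By Bessel's inequality, the mean of $u_l^2$ is at least $1/8$.

Fix an integer $N$ with $4^N\geq2M$. By Bernstein's inequalities, $\|p_k^{(j)}\|_\infty\leq C_j4^{jk}\e_k$ for every integer $j$, where negative $j$ stand for primitives with mean zero. Estimating the integral along a line directly, or after $N$ integrations by parts, we get
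$$
\bigl|\nabla X_\ee\bigl(\psi(x)p_k(x_n)\bigr)\bigr|\leq C_\psi\,4^k\e_k\min\{1,(4^ks)^{-N}\},\qquad s:=|e_n| .
$$
Note that $4^k\e_k\leq d_k/l$. Take $m\geq0$ with $4^{-m-1}<s\leq4^{-m}$. For $k>m$ we have $d_k\leq M^{k-m}g_m$. Hence
$$
\sum_{k\geq1}d_k\min\{1,(4^ks)^{-N}\}\leq g_m+4^Ng_m\sum_{k>m}2^{m-k}\leq(1+4^N)\,g(s),
$$
and the last claim follows by summing over $k$.
\end{proof}

Start from a nonzero $f_0\in C_c^\infty(B_{1/2})$ with $0\leq f_0\leq1$, so small that $|\nabla X_\ee f_0|\leq g(1)/2$ for all $\ee$. Given $f_m$, set
$$
\psi_m:=f_m(1-f_m),\qquad\phi_m(x):=\psi_m(x)\,u_{l_m}(x_n),\qquad f_{m+1}:=f_m+\phi_m .
$$
Then $f_{m+1}\in C_c^\infty(B_{1/2})$ and $0\leq f_{m+1}\leq1$. The periods of the $u_l$ tend to zero. So, by Lemma \ref{lem:osc}, we can choose $l_m$ so large that
\begin{gather*}
|\nabla X_\ee\phi_m|\leq2^{-m-2}g(|e_n|),\qquad\|\phi_m\|_2\geq\tfrac13\|\psi_m\|_2,\\
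\Bigl|\int\phi_m\Bigr|\leq2^{-m-2}\int f_0,\qquad\Bigl|\int\phi_m\phi_j\Bigr|\leq2^{-m}\quad\text{for }j<m .
\end{gather*}
The partial sums of $\sum\phi_m$ are bounded in $L^2$, and $\sum_{j<m}|\int\phi_m\phi_j|<\infty$. Expanding the squares, we see that $\sum\|\phi_m\|_2^2<\infty$ and that $f_m$ converges in $L^2$. In particular $\psi_m\to0$ in $L^2$, so the limit is the characteristic function of a Borel set $Y\subset B_{1/2}$. We have $|Y|\geq\frac12\int f_0>0$. Finally, $|\nabla X_\ee f_m|\leq g(|e_n|)$, and $X_\ee f_m\to X_\ee\one_Y$ in $L^1_{\rm loc}$. This gives \eqref{eq:hole}.\qed

\section{Proofs of the remaining results}
\label{sect:other}

Let $U$ be as in Section \ref{sect:proof}. From now on $B$ is any ball whose concentric double satisfies $\overline{2B}\subset U$, and constants may depend on $\chi$.

We shall use the following example twice. Let $Q$ be a cube with sides parallel to the axes. The area measure of a face orthogonal to the $i$-th axis projects onto $\ee^\perp$ with density $1/|e_i|$, on a set of measure proportional to $|e_i|$. So the marginal $w_\ee^Q$ of $Q$ satisfies
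\begin{equation}\label{eq:cube}
\|\nabla w_\ee^Q\|_{L^p(\ee^\perp)}\leq C\sum_{i=1}^n|e_i|^{\frac1p-1},\qquad\text{with $C=2$ when $p=\infty$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:per}.]
Let $c_*:=1/(8C_*)$. The function $g=L^*$ satisfies \eqref{eq:weak}, and $\int_u^1g\leq C+c_*|\log u|$ for $0<u<1$. Since $F\in BV\cap L^\infty$, we have $T_\chi(s')\lesssim s'$. Lemma \ref{lem:linear} with $s'=\eta=s^2$ gives
$$
T_\chi(s)\lesssim s^{2-4C_*c_*}=s^{3/2},
$$
and we conclude as in Section \ref{sect:proof}. For the last claim, remove a small cube from the interior of a ball. By \eqref{eq:cube}, $\limsup_{s\to0}sL_\delta^*(s)$ is then at most a dimensional constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}.]
Let $p'$ be the conjugate exponent of $p$. If $p<2$, the shell $B_2\setminus B_1$ is a counterexample, because $(1-|y|^2)^{-1/2}$ is in $L^p$ of the unit ball of $\ee^\perp$. If $q<p'$, a ball with a small cube removed is a counterexample, by \eqref{eq:cube}.

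For sufficiency, the case $p=\infty$ follows from Theorem \ref{thm:main}. So we may assume that $2\leq p<\infty$ and $q=p'$. Then $\lambda(\ee):=1+\|\nabla W_\ee\|_{L^p(B)}^{p'}$ is integrable. The function
$$
V_\ee:=\nabla W_\ee\,\one_{\{|\nabla W_\ee|>\lambda(\ee)\}}
$$
satisfies $\partial_\ee V_\ee=0$ in $B$, and
$$
\|V_\ee\|_{L^2(B)}^2\leq\lambda(\ee)^{2-p}\,\|\nabla W_\ee\|_{L^p(B)}^p\leq\lambda(\ee).
$$
For a.e.\ $v$ there is a half circle starting at $v$ on which $\lambda$ is integrable. By \eqref{eq:curve} and Lemma \ref{lem:loc}(b), we can write $\chi H_vf=G_1+G_2$, where $\int|\xi\cdot v||\hat G_1|^2\,d\xi<\infty$ and $|G_2|\leq b\chi$ for some constant $b$. By dominated convergence, $\|D_{sv}G_1\|_2^2=o(s)$. So \eqref{eq:leibniz} and Lemma \ref{lem:key}, with $a=2b$, give $\|\chi D_{sv}f\|_2^2=o(s)$. By Lemma \ref{lem:const}, $\partial_vf=0$ in $B$ for a.e.\ $v$. Hence $f$ is constant in $U$.
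\end{proof}

\begin{lemma}\label{lem:logc}
The functions $\nabla W_\ee$ are bounded in $L^\infty(B)\cap BV(B)$, uniformly over all $\ee$ for which $w_\ee$ is log-concave. For such $\ee$ we also have $W_\ee>0$ in $B$.
\end{lemma}

\begin{proof}
Choose finitely many points $x_i$ in the support of $f$, and $r>0$, so that the convex hull of any points $x_i'\in B_r(x_i)$ contains $2B$. The integral of $w_\ee$ over $\pi_\ee(B_r(x_i))$ is at least $|E\cap B_r(x_i)|>0$. So there are points $x_i'\in B_r(x_i)$ with $W_\ee(x_i')\geq c$, where $c>0$ does not depend on $\ee$. By log-concavity, $W_\ee\geq c$ in $2B$.

For $y,y'\in\pi_\ee(2B)$, it follows that $w_\ee(\frac{y+y'}2)\geq(c\,w_\ee(y))^{1/2}$. Integrating in $y'$ and using $\int w_\ee=|E|$, we get a uniform upper bound for $w_\ee(y)$. Thus the convex functions $-\log W_\ee$ are uniformly bounded in $2B$. Their gradients, and the masses of their Hessians, are then uniformly bounded in $B$, and the lemma follows.
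\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}.]
By Lemma \ref{lem:logc} we have $L\in L^\infty$ for each ball $B$. So $f$ is constant in $U$, by Proposition \ref{prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}.]
Suppose that $\gamma$ is not contained in an open hemisphere, and that $w_\ee$ is log-concave for $\ee\in\gamma$. The origin lies in the convex hull of $\gamma$, so $\sum_i\alpha_iv_i=0$ for finitely many $v_i\in\gamma$ and $\alpha_i>0$. Consider the operator $\mathcal L:=\sum_i\alpha_i\partial_{v_i}H_{v_i}$, whose multiplier is $\sum_i\alpha_i|\xi\cdot v_i|$. Since $\sum_i\alpha_i\partial_{v_i}=0$,
$$
\mathcal Lf=\sum_i\alpha_i\,\partial_{v_i}(H_{v_i}f-H_{v_1}f).
$$
By \eqref{eq:curve} and Lemma \ref{lem:logc}, the differences $H_{v_i}f-H_{v_1}f$ belong to $BV(B)$. So $\mathcal Lf$ is a finite measure in $B$. By Lemma \ref{lem:loc}(a), $\mathcal LF-\chi\mathcal Lf\in L^2$. Hence $\mathcal LF$ is the sum of a finite measure and an $L^2$ function.

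Pair $\mathcal LF$ with the Gaussian mollifications of $F$, which are bounded in $L^2\cap L^\infty$. By monotone convergence, $\int|\xi\cdot v_1||\hat F|^2\,d\xi<\infty$. Thus $\|D_{sv_1}F\|_2^2=o(s)$, and Lemma \ref{lem:const} gives $\partial_{v_1}f=0$ in $U$. So $f$ is a.e.\ constant on almost every chord of $U$ parallel to $v_1$. This constant is $1$, because $W_{v_1}>0$ in $U$ and $f=0$ a.e.\ outside $U$. Hence $E=U$ up to a null set.

Conversely, suppose that $\gamma$ lies in an open hemisphere. After a rotation, $e_n\geq c>0$ on $\gamma$. Write $x=(\bar x,x_n)$ and $\ee=(\bar e,e_n)$. Take a smooth nonzero $\psi\geq0$ on $\R^{n-1}$, supported in $\{|\bar x|<1/4\}$, and set
$$
Y_\e:=\{x:\ 0<x_n<\e\psi(\bar x)\}.
$$
For small $\e$, the line through $(\bar x,0)$ with direction $\ee\in\gamma$ meets $Y_\e$ in a segment. Its length is the unique root $t$ of $te_n=\e\psi(\bar x+t\bar e)$. By the implicit function theorem, the marginal of $Y_\e$ has $C^2$ norm $O(\e)$, uniformly in $\ee\in\gamma$. It is also supported in $\{|y|\leq1/2\}$. The marginal $2(1-|y|^2)^{1/2}$ of $B_1$ is uniformly concave. So, for small $\e$ and every $\ee\in\gamma$, the marginal of $B_1\setminus Y_\e$ is concave on its support, hence log-concave. But $B_1\setminus Y_\e$ is not equal a.e.\ to a convex set.
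\end{proof}

\end{document}
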